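# Kolyvagin systems without local hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Mazur–Rubin module of Kolyvagin systems in any positive core rank, without the cartesian hypothesis. The answer is the dual of an explicit ideal that depends only on local Galois cohomology. The result holds over every normal complete local coefficient ring. It holds over every complete noetherian local ring if the residual representation is not orthogonally self-dual.

In particular, the module of cyclotomic Λ-adic Kolyvagin systems is free of rank one with no condition on Tamagawa numbers or at $p$. We compute the cokernel of specialization exactly. We also decide when the two Mazur–Rubin definitions of Λ-adic Kolyvagin systems agree.

## 1. Introduction

### 1.1. Previous results

Mazur and Rubin, with Howard, proved that the module of Kolyvagin systems over a discrete valuation ring is free of rank one, for a cartesian Selmer structure of core rank one [MR1].

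Büyükboduk [B1, Theorem A] extended this to the cyclotomic deformation $T_0\otimes\Lambda$ of a $p$-adic representation $T_0$, and proved that specialization to $T_0$ is surjective. Besides (H.1)–(H.4) of [MR1], he assumes two local conditions, which make the Selmer structure cartesian:

* the inertia invariants of $T_0\otimes\mathbb Q_p/\mathbb Z_p$ are divisible at every $\ell\ne p$;
* $H^0(\mathbb Q_p,T_0^*)=0$, where $T_0^*$ is the Cartier dual.

He leaves open what happens without these conditions, how large the cokernel of specialization then is, and whether the two modules $\mathbf{KS}$ and $\overline{\mathbf{KS}}$ of [MR1] agree [B1, Remarks 3.24, 3.25].

Freeness theorems for Kolyvagin or Stark systems have since been proved for certain deformation rings [B3], in higher core rank [MR2], over Gorenstein rings [S1, BSS], and in residually self-dual cases with $p=3$ [S2]. Stark systems have been identified with determinants of Selmer complexes [Ka, MS]. Most recently, Angurel [A] proved freeness for "ultra" Kolyvagin systems over $\mathbb Z_p[[X]]$, for $p\ge5$, cartesian structures and Tamagawa numbers prime to $p$. The freeness theorems for Kolyvagin systems in these works all use a cartesian condition or a substitute for it. Bullach and Burns [BB] work under weaker local hypotheses, and control the bottom class of a Kolyvagin system.

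For the cokernel of specialization, [B2] gives a lower bound by a single Tamagawa factor. For elliptic curves, the exact divisibility of Kato's system is computed from the main conjecture in [BCGS, CS].

### 1.2. Setting

Let $p$ be an odd prime and $K$ a number field. Let $S$ be a finite set of places containing those above $p$ and $\infty$. Write $G_S$ for the Galois group of the maximal extension of $K$ unramified outside $S$.

Let $(R,\mathfrak m)$ be a complete noetherian local ring with finite residue field $k$ of characteristic $p$. "Torsion" means killed by a non-zero-divisor. Let $T$ be a finite free $R$-module with a continuous action of $G_S$. Put $T_A=T\otimes_RA$, $\bar T=T_k$ and $\bar T^*=\operatorname{Hom}_k(\bar T,k(1))$.

Fix a Galois extension $\Omega/K$ containing $K(T,\mu_{p^\infty})$. Throughout we assume:

* **(H1)** $\bar T$ is absolutely irreducible.
* **(H2)** There is $\tau\in G_K$, trivial on $\mu_{p^\infty}$, with $T/(\tau-1)T\cong R$.
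* **(H3)** $H^1(\Omega/K,\bar T)=H^1(\Omega/K,\bar T^*)=0$.

For $K=\mathbb Q$ and $\Omega=\mathbb Q(T,\mu_{p^\infty})$ these are (H.1)–(H.3) of [MR1, B1]. We do not assume (H.4). Since $\operatorname{Gal}(\Omega/K)$ has a quotient of order $p$, (H1) and (H3) give $H^0(K,\bar T)=H^0(K,\bar T^*)=0$.

Put $H^i_{\rm loc}(T)=\bigoplus_{v\in S,\,v\nmid\infty}H^i(K_v,T)$. Let $D^0\to D^1\to D^2$ be the minimal complex of finite free $R$-modules representing this local cohomology (see §3.1).

A *Selmer structure* is a submodule $\mathcal F\subset H^1_{\rm loc}(T)$. Let $W$ be the quotient of $D^1$ by the cocycles whose class lies in $\mathcal F$. There is an exact sequence
$$0\to H^1_{\rm loc}(T)/\mathcal F\to W\to D^2\to H^2_{\rm loc}(T)\to0.\tag{1}$$

Call $\mathcal F$ **saturated** if there is an embedding $W\subset R^w$ with torsion cokernel. If $R$ is a domain, this just says that $H^1_{\rm loc}(T)/\mathcal F$ is torsion-free. Call $\mathcal F$ **cartesian** if $W$ is free; Remark 2.1 compares this with the usual notion.

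For saturated $\mathcal F$, let $J\subset R$ be the ideal generated by the determinants of $w$-tuples of elements of $W$. The surjection $\det:\bigwedge^wW\to J$ has torsion kernel. Put
$$\mathcal L(\mathcal F)=\operatorname{Hom}_R\big(\textstyle\bigwedge^wW,R\big)=\operatorname{Hom}_R(J,R).$$
The **core rank** of $\mathcal F$ is
$$r=r_\infty+\operatorname{rank}D^2-w,\qquad\text{where}\quad r_\infty=[K:\mathbb Q]\dim\bar T-\sum_{v\mid\infty}\dim H^0(K_v,\bar T).$$

The basic example is the *relaxed* structure $\mathcal F=H^1_{\rm loc}(T)$ when $H^2_{\rm loc}(T)$ is torsion. By (1) it is saturated, with
$$r=r_\infty,\qquad J=\operatorname{Fitt}_RH^2_{\rm loc}(T).$$

### 1.3. Results

The modules $\mathbf{KS}_r(T,\mathcal F)\to\overline{\mathbf{KS}}_r(T,\mathcal F)$ of Kolyvagin systems of rank $r$ are defined in §2. For $r=1$ they are the two modules of [MR1].

**Theorem A.** *Let $\mathcal F$ be saturated of core rank $r\ge1$. There is a homomorphism $\theta:\mathcal L(\mathcal F)\to\mathbf{KS}_r(T,\mathcal F)$ such that the induced map*
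$$\bar\theta:\operatorname{Hom}_R(J,R)\longrightarrow\overline{\mathbf{KS}}_r(T,\mathcal F)$$
*is injective with torsion cokernel. It is an isomorphism in each of the following cases.*

*(a) $W_{\mathfrak p}$ is free for every prime $\mathfrak p$ with $\operatorname{depth}R_{\mathfrak p}\le1$. This always holds if $R$ is normal.*

*(b) There is no non-zero symmetric $G_K$-equivariant bilinear pairing $\bar T\times\bar T\to k(1)$.*

In case (b) the ring $R$ need not be reduced, Gorenstein or Cohen–Macaulay. By Schur's lemma, (b) holds when $\bar T$ is the $p$-torsion of an elliptic curve.

**Theorem B.** *Let $R$ be a unique factorization domain, for example a regular ring. Let $\mathcal F$ be saturated of core rank $r\ge1$, and put $\mathfrak d=\gcd(J)^{-1}J$.*

1. *$\overline{\mathbf{KS}}_r(T,\mathcal F)$ is free of rank one. Let $\kappa$ be a generator.*
2. *Let $R\to\mathcal O$ be a local homomorphism to a complete discrete valuation ring with finite residue field. Let $\mathcal F_{\mathcal O}$ be the saturation of the $\mathcal O$-span of the image of $\mathcal F$. If $\mathfrak d\mathcal O=0$, then $\kappa$ specializes to zero. Otherwise $\mathcal F_{\mathcal O}$ has core rank $r$, and the specialization of $\kappa$ generates $\mathfrak d\cdot\overline{\mathbf{KS}}_r(T_{\mathcal O},\mathcal F_{\mathcal O})$.*
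3. *Let $X$ be the Pontryagin dual of the dual Selmer group $H^1_{\mathcal F^*}(K,T^*)$. The bottom class $\kappa_\emptyset$ is non-zero if and only if $X$ is torsion. In that case an element of $R$ divides $\kappa_\emptyset$ if and only if it divides $\operatorname{char}_R(X)$.*

Now take $K=\mathbb Q$. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$. Let $T_0$ be an $\mathcal O$-representation satisfying (H1)–(H3), with $r=\operatorname{rank}T_0^-\ge1$. Let $\Lambda=\mathcal O[[\Gamma]]$ be the cyclotomic Iwasawa algebra, and give $\mathbf T=T_0\otimes\Lambda$ the relaxed structure.

For a prime $v$, let $\mathbb Q_{v,\infty}$ be the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q_v$. Put
$$\mathcal B_v=H^0(\mathbb Q_{v,\infty},T_0^*),\qquad c_v=\#H^0\big(\mathbb Q_v,\mathcal B_v/(\mathcal B_v)_{\rm div}\big),\qquad c=\prod_{v\in S,\,v\ne\infty}c_v.$$
For $\ell\ne p$, the number $c_\ell$ is the usual Tamagawa number of $T_0$ (see §7.2).

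**Theorem C.** *With no further hypotheses:*

1. *$\overline{\mathbf{KS}}_r(\mathbf T)$ is free of rank one over $\Lambda$.*
2. *The cokernel of the specialization map $\overline{\mathbf{KS}}_r(\mathbf T)\to\overline{\mathbf{KS}}_r(T_0,\mathcal F_{\mathcal O})$ is a cyclic $\mathcal O$-module of order exactly $c$. If $H^0(\mathbb Q_p,T_0^*)$ is finite, then $\mathcal F_{\mathcal O}$ is the canonical structure $\mathcal F_{\rm can}$.*
3. *The map $\mathbf{KS}_r(\mathbf T)\to\overline{\mathbf{KS}}_r(\mathbf T)$ is split surjective. It is bijective if $c=1$. If $c>1$, its kernel contains an infinite-dimensional $k$-vector space, so $\mathbf{KS}_r(\mathbf T)$ is not finitely generated.*

The theorem of [B1] is contained in the case $r=c=1$ of parts 1 and 2.

As an example, let $\mathcal E/\mathbb Q$ be an elliptic curve with good reduction at $p\ge5$ and surjective $p$-adic representation. Then $\mathcal B_p$ is finite by Imai's theorem, so $c$ is $\#\mathcal E(\mathbb Q_p)[p^\infty]$ times the $p$-part of the product of all Tamagawa numbers. This agrees with the divisibility index of Kato's system found in [CS].

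Over general rings, freeness can fail.

**Corollary D.** *Let $R$ be Gorenstein of dimension one, let $\mathcal F$ be saturated of core rank $r\ge1$, and assume (b). Then $\overline{\mathbf{KS}}_r(T,\mathcal F)$ is free if and only if $\mathcal F$ is cartesian. Non-free examples occur over $\mathbb Z_p[\mathbb Z/p\mathbb Z]$.*

When both (a) and (b) fail, we determine the module only up to torsion.

**Method.** The map $\theta$ is a matrix form of Howard's construction [MR1, Appendix B] and of its determinantal versions [BS, Ka]. In the cartesian case we use the graph of core vertices of [MR1]. The main new step is to blow up $J$. As in Raynaud–Gruson flattening, this makes $W$ locally free, and so makes the Selmer structure cartesian. We then descend from the blow-up.

We freely use local and Poitou–Tate duality, the Euler characteristic formulas and the Greenberg–Wiles formula [NSW, Chapters VII and VIII].

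## 2. Kolyvagin systems

**Primes.** For a prime $q\notin S$ put $I_q=(\mathbf Nq-1,\det(1-\mathrm{Fr}_q\mid T))\subset R$. Fix sets $\mathcal P=\mathcal P_1\supset\mathcal P_2\supset\cdots$ of primes outside $S$ such that:

* for $q\in\mathcal P_j$, the module $T/(\mathrm{Fr}_q-1)T$ is cyclic and $I_q\subset\mathfrak m^j$;
* for each $j$ there is a finite Galois subextension of $\Omega/K$ such that $\mathcal P_j$ contains almost all primes whose Frobenius there is conjugate to $\tau$.

The sets used in [MR1] and [B1] satisfy these conditions. A *vertex* is a finite set $n\subset\mathcal P$. Write $nq=n\cup\{q\}$ for $q\notin n$, and $I_n=\sum_{q\in n}I_q$.

**Local functionals.** Let $q\in\mathcal P$ and $B=R/I_q$. In a decomposition group at $q$, fix a Frobenius lift $\varphi_q$ and an inertia element $\sigma_q$ generating tame inertia.

The module $T_B/(\varphi_q-1)$ is free of rank one. Hence $T_B^{\varphi_q=1}$ is a free direct summand of rank one, compatible with base change. Choose a basis $t_q$ of it and a linear form $\beta_q$ on $T_B$ with $\beta_q(t_q)=1$. Let $\alpha_q:T_B\to B$ be obtained by composing $\beta_q$ with the finite–singular isomorphism $T_B/(\varphi_q-1)\cong T_B^{\varphi_q=1}$ of [MR1, §1.2].

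For a quotient $A$ of $B$ and a 1-cochain $c$ with values in $T_A$, put
$$f_q(c)=\alpha_q(c(\varphi_q)),\qquad s_q(c)=\beta_q(c(\sigma_q)-c(1)).$$
Both forms kill coboundaries, and they give an isomorphism $(f_q,s_q):H^1(K_q,T_A)\cong A^2$.

The unramified subgroup is $\ker s_q$. The *transverse* subgroup is $\ker f_q$. It is generated by $\chi\otimes t_q$, where $\chi$ is the tame additive character with $\chi(\sigma_q)=1$ and $\chi(\varphi_q)=0$. A suitable $\varphi_q$ gives the transverse condition of [MR1, MR2]; for $K=\mathbb Q$, take $\varphi_q$ trivial on $\mu_q$. Our proofs allow any choice. The elements $\sigma_q$ trivialize the usual twisting factors $G_n$.

For a finite quotient $A$ of $R/I_n$, let $H^1_{\mathcal F(n)}(K,T_A)$ be the group of classes in $H^1(G_{S\cup n},T_A)$ that are transverse at each $q\in n$ and whose localization in $H^1_{\rm loc}(T_A)$ lies in the image of $\mathcal F$.

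**Higher rank.** Let $\mathcal C(A)$ be the module of continuous 1-cochains $G_K\to T_A$ modulo coboundaries. The cochains form a flat, hence free, $A$-module. The coboundary map from $T_A$ is injective modulo $\mathfrak m$, hence split. So $\mathcal C(A)$ is free and commutes with base change.

For a finite submodule $H\subset H^1(K,T_A)\subset\mathcal C(A)$, define
$$\textstyle\bigcap^rH=\{\omega\in\bigwedge^r_A\mathcal C(A):\text{all contractions of }\omega\text{ with }r-1\text{ linear forms lie in }H\}.$$
For $r=1$ this is $H$. If $A$ is self-injective, it is the exterior bidual used in [BSS]. Indeed, put $H$ inside a finite free summand $E$. Then the linear dual of $H$ is $E^\vee/H^\perp$, and $H^{\perp\perp}=H$.

**The modules.** Let $\mathcal Q\subset\mathcal P$ satisfy $I_qA=0$ for all $q\in\mathcal Q$. Define $\mathbf{KS}_r(T_A,\mathcal F,\mathcal Q)$ to be the module of families
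$$\kappa_n\in\textstyle\bigcap^rH^1_{\mathcal F(n)}(K,T_A)\quad(n\subset\mathcal Q)\qquad\text{with}\qquad s_q\lrcorner\,\kappa_{nq}=f_q\lrcorner\,\kappa_n.\tag{2}$$
Here $\lrcorner$ denotes contraction. Put
$$\overline{\mathbf{KS}}_r(T,\mathcal F)=\varprojlim_i\varinjlim_j\mathbf{KS}_r(T/\mathfrak m^iT,\mathcal F,\mathcal P_j).$$
Finally, $\mathbf{KS}_r(T,\mathcal F)$ consists of the families
$$\kappa_n\in\varprojlim_i\textstyle\bigcap^rH^1_{\mathcal F(n)}(K,T/(I_n+\mathfrak m^i)T)\qquad(n\subset\mathcal P)$$
that satisfy the relation in (2) modulo $I_{nq}$.

**Remark 2.1.** Let $R$ be finite Gorenstein with socle generator $u$. The usual cartesian condition says that $u:\bar T\to T$ induces an injection on local cohomology modulo the local conditions. This means that $u:W/\mathfrak mW\to W$ is injective. Equivalently, a minimal free cover of $W$ is injective on its socle, that is, $W$ is free.

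**Remark 2.2.** Local cohomology groups of finite modules are finite. So the images of $H^1_{\rm loc}(T/\mathfrak m^{i'}T)$ in $H^1_{\rm loc}(T/\mathfrak m^iT)$ stabilize at the image of $H^1_{\rm loc}(T)$. Consequently, any compatible local conditions on a cofinal family of finite quotients that contain the propagated relaxed condition give the same $\overline{\mathbf{KS}}_r$. This applies to the conditions $\mathcal F_{\rm can}$ of [B1]. Thus for $r=1$, Theorem C concerns exactly the module studied there.

## 3. A linear model and the map θ

We describe all the groups $H^1_{\mathcal F(n)}(K,T_A)$ by a single infinite matrix over $R$.

### 3.1. Minimal complexes

Let $G$ be $G_S$ or $G_{K_v}$ with $v$ finite. Each module $C^i(G,T)$ of continuous cochains is the $\mathfrak m$-adic completion of a free module. Any lift of a basis of $C^i(G,\bar T)$ is a topological basis.

Lift a basis of a complement to the cocycles in $C^i(G,\bar T)$, and let $L^i$ be its closed span. The modules $L^i\oplus dL^{i-1}$ form a contractible subcomplex. It is a direct summand in each degree, hence a direct summand as a complex. A complement is a *minimal complex*: its terms are free of rank $\dim H^i(G,\bar T)$, and its differentials vanish modulo $\mathfrak m$. This decomposition is compatible with completed base change.

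For $G_S$ we obtain a summand $[P^1\to P^2]\subset C^\bullet(G_S,T)$. The global Euler characteristic formula gives $\operatorname{rank}P^1-\operatorname{rank}P^2=r_\infty$.

The local groups give $D^\bullet$. Let $\lambda$ be the chain map that restricts a global cochain to the finite places of $S$ and projects it to $D^\bullet$. The map $\lambda:P^2\to D^2$ is surjective, because modulo $\mathfrak m$ its cokernel is dual to $H^0(K,\bar T^*)=0$. Choose $\pi:P^2\to R^b$ such that
$$(\pi,\lambda):P^2\xrightarrow{\sim}R^b\oplus D^2.$$
For saturated $\mathcal F$ we then have $\operatorname{rank}P^1=r+b+w$.

### 3.2. One cochain for each prime

Let $\mathcal N_n=\ker(G_{S\cup n}\to G_S)$. In the maximal extension of $K$ unramified outside $S$, every ideal becomes principal and the $S$-units are $p$-divisible. By Kummer theory, $\operatorname{Hom}(\mathcal N_q,\mu_{p^i})$ is therefore the group of divisors above $q$ modulo $p^i$. This module is coinduced from a decomposition group at $q$.

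By Shapiro's lemma, restriction to inertia gives $\operatorname{Hom}_{G_S}(\mathcal N_q,M)\cong M(-1)^{\varphi_q=1}$ for every finite $p$-primary $G_S$-module $M$. Passing to the limit, we get an equivariant homomorphism $h_q:\mathcal N_q\to T/I_qT$ with $h_q(\sigma_q)=t_q$.

Using a continuous section of $G_{S\cup q}\to G_S$, choose a cochain $e_q:G_{S\cup q}\to T/I_qT$ with
$$e_q(\nu g)=h_q(\nu)+e_q(g)\qquad(\nu\in\mathcal N_q).$$
Equivariance of $h_q$ shows that $de_q$ is inflated from a 2-cocycle of $G_S$. After adding a cochain of $G_S$ to $e_q$, we may assume $de_q\in P^2/I_qP^2$. Note that $s_q(e_q)=1$, and that $s_q$ kills $P^1$ and every $e_{q'}$ with $q'\ne q$.

Put
$$E=P^1\oplus\bigoplus_{q\in\mathcal P}R\varepsilon_q,\qquad E_n=P^1\oplus\bigoplus_{q\in n}R\varepsilon_q,\qquad U=R^b\oplus W.$$
For a finite quotient $A$ of $R/I_n$, view elements of $E_n\otimes A$ as cochains by sending $\varepsilon_q$ to $e_q$.

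Define a linear map
$$\Psi=(\rho_1,\dots,\rho_b,\psi):E\to U$$
as follows. On $P^1$ it is $x\mapsto(\pi\,dx,\lambda x)$. On $\varepsilon_q$ it is an arbitrary lift of $(\pi\,de_q,\lambda e_q)\in U/I_qU$.

Similarly, lift each $f_q$ to a linear form on $E$, by lifting its values on a basis of $P^1$ and the values $f_q(e_{q'})\in R/(I_q+I_{q'})$. Let $s_q:E\to R$ be the $\varepsilon_q$-coordinate.

**Lemma 3.1.** *For a finite quotient $A$ of $R/I_n$, the map $E_n\otimes A\to\mathcal C(A)$ is split injective. It identifies $H^1_{\mathcal F(n)}(K,T_A)$ with the kernel of*
$$(\Psi,(f_q)_{q\in n}):E_n\otimes A\to(U\otimes A)\oplus A^n.\tag{3}$$

*Proof.* It suffices to check injectivity for $A=k$. If $x+\sum y_qe_q$ is a coboundary, applying the $s_q$ gives $y_q=0$. Then $x=0$, since $P^1\otimes k=H^1(G_S,\bar T)$.

Next let $c$ be a cocycle on $G_{S\cup n}$, and put $c'=c-\sum_{q\in n}s_q(c)e_q$. Then $c'(\nu g)=h(\nu)+c'(g)$ for an equivariant homomorphism $h$ on $\mathcal N_n$ that kills each $\sigma_q$. The inertia groups above $n$ generate $\mathcal N_n$, so $h=0$ and $c'$ is a cochain of $G_S$. Since $dc'\in P^2\otimes A$, the component of $c'$ in the contractible summand is a coboundary. Hence the class of $c$ lies in $E_n\otimes A$.

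Finally, suppose $z\in E_n\otimes A$ and $\Psi z=0$. The differential $D^1\to D^2$ factors through $W$, so $\lambda\,dz=d\lambda z=0$. Also $\pi\,dz=0$, so $z$ is a cocycle. For a cocycle $z$, the equation $\psi z=0$ in $W\otimes A$ says exactly that its localization lies in the image of $\mathcal F$. ∎

It follows that $\bigcap^rH^1_{\mathcal F(n)}(K,T_A)\subset\bigwedge^rE_n\otimes A$. We regard elements of $\bigwedge^rE_n$ as alternating functions of $r$ linear forms on $E_n$.

### 3.3. Construction of θ

Let $\mathcal F$ be saturated with $r\ge1$. Fix a basis $x_1,\dots,x_{r+b+w}$ of $P^1$. Consider the alternating $(b+w)$-form
$$\omega=\rho_1\wedge\dots\wedge\rho_b\wedge\textstyle\bigwedge^w\psi$$
on $E$, with values in $\bigwedge^wW$. For $n=\{q_1,\dots,q_\nu\}$ and linear forms $\xi=(\xi_1,\dots,\xi_r)$ on $E_n$, put
$$\Theta_n(\xi)=(-1)^\nu(\omega\wedge\xi_1\wedge\dots\wedge\xi_r\wedge f_{q_1}\wedge\dots\wedge f_{q_\nu})(x_1,\dots,x_{r+b+w},\varepsilon_{q_1},\dots,\varepsilon_{q_\nu}).$$
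This element of $\bigwedge^wW$ does not depend on the ordering of $n$. For $\delta\in\mathcal L(\mathcal F)$ put $\theta_n(\delta)=\delta\circ\Theta_n\in\bigwedge^rE_n$.

**Lemma 3.2.** *The reductions of the $\theta_n(\delta)$ modulo $I_n$ form an element $\theta(\delta)\in\mathbf{KS}_r(T,\mathcal F)$.*

*Proof.* Let $z\in E_n$ be a contraction of $\theta_n(\delta)$ with $r-1$ forms. By alternation, $f_q(z)=0$ for $q\in n$.

Let $\zeta$ be a linear form on $U$. Then $\delta\omega\wedge\zeta\Psi$ is pulled back from an $R$-valued $(b+w+1)$-form on $U$. That form is zero, because $\bigwedge^{b+w+1}U$ is torsion. So $\zeta\Psi z=0$. As $U$ embeds in a free module, $\Psi z=0$. Lemma 3.1 now gives the local conditions.

In the formula for $\Theta_{nq}(\xi_1,\dots,\xi_{r-1},s_q)$, put $q$ last, interchange $s_q$ and $f_q$, and expand along $s_q$. The result is $\Theta_n(\xi_1,\dots,\xi_{r-1},f_q)$. This is the relation in (2). ∎

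### 3.4. Base change

Let $R\to R'$ be a local homomorphism of rings as in §1.2. Let $W'$ be a quotient of $W\otimes R'$ through which the map to $D^2\otimes R'$ factors. Then $W'$ is the module attached to the Selmer structure
$$\mathcal F'=\ker\big(H^1_{\rm loc}(T_{R'})\to W'\big).$$

Hypotheses (H1)–(H3) and the conditions on the $\mathcal P_j$ persist. All the choices above can be base changed, and Kolyvagin systems for $\mathcal F$ map to Kolyvagin systems for $\mathcal F'$. If $\mathcal F'$ is saturated with the same $w$, and $\delta$ induces $\delta'\in\mathcal L(\mathcal F')$, then $\theta(\delta)$ maps to $\theta(\delta')$.

## 4. The cartesian case

The following variant of [MR1, Proposition 3.6.1] does not need (H.4).

**Lemma 4.1.** *Fix $j\ge1$.*

1. *Let $M$ be a finite direct sum of copies of $\bar T$ and $\bar T^*$. Let $c$ be a cocycle of $G_K$ with values in $M$, and put $M_c=c(G_\Omega)$. For each $v\in M_c$, infinitely many $q\in\mathcal P_j$ have a Frobenius element $g$ that acts on $M$ as $\tau$ and satisfies $c(g)\equiv v\pmod{(\tau-1)M}$.*
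2. *Take at most three non-zero classes, each in $H^1(K,\bar T)$ or $H^1(K,\bar T^*)$. There are infinitely many $q\in\mathcal P_j$ at which all of them have non-zero localization.*

*Proof.* (1) The $\mathbb F_p[G_K]$-module $M$ is semisimple, and $M_c$ is a submodule. So (H3) gives $H^1(\Omega/K,M/M_c)=0$. The image of $c$ in $H^1(K,M/M_c)$ vanishes on $G_\Omega$, hence is zero. Thus $c(\tau)\in M_c+(\tau-1)M$.

For $\sigma\in G_\Omega$ we have $c(\sigma\tau)=c(\sigma)+c(\tau)$. We can therefore choose $\sigma$ with $c(\sigma\tau)\equiv v$. Apply Chebotarev's theorem to $\sigma\tau$.

(2) Let $c$ represent the tuple of classes. By (H3) and (H1), each projection of $M_c$ spans the corresponding summand of $M$ over $k$. It therefore has non-zero image modulo $\tau-1$. Since $p\ge3$, the $\mathbb F_p$-vector space $M_c$ is not a union of three proper subspaces. So some $v\in M_c$ has all its components non-zero modulo $\tau-1$. Apply (1). ∎

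**Lemma 4.2.** *Let $\mathcal G$ be a Selmer structure on $\bar T$, possibly with $S$ enlarged, and let $q\in\mathcal P$ lie outside its set of places. If $\operatorname{loc}_q$ is non-zero on $H^1_{\mathcal G}(K,\bar T)$, then*
$$H^1_{\mathcal G(q)^*}(K,\bar T^*)=\ker\big(\operatorname{loc}_q\mid H^1_{\mathcal G^*}(K,\bar T^*)\big).$$

*Proof.* Take a class on the left. Its localization at $q$ is orthogonal to the transverse line by definition, and to the unramified line by global reciprocity. So it is zero. The other inclusion is clear. ∎

Now let $\mathcal F$ be cartesian with $r\ge1$. Write $\bar H(n)=H^1_{\mathcal F(n)}(K,\bar T)$, and let $\bar H^*(n)$ be the dual Selmer group. The Greenberg–Wiles formula and the local Euler characteristic formula give
$$\dim\bar H(n)-\dim\bar H^*(n)=r.$$
Call $n$ a *core vertex* if $\bar H^*(n)=0$. The space $\bar H(n)$ is never zero. So Lemmas 4.1(2) and 4.2 let us lower $\dim\bar H^*(n)$ by adding primes. Hence every $\mathcal P_j$ contains a core vertex.

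**Proposition 4.3.** *Let $R$ be finite and $\mathcal F$ cartesian with $r\ge1$. Let $\mathcal Q\subset\mathcal P$ contain some $\mathcal P_j$, with $I_q=0$ for all $q\in\mathcal Q$. Then $\theta:\mathcal L(\mathcal F)\to\mathbf{KS}_r(T,\mathcal F,\mathcal Q)$ is bijective. If $\delta$ is a basis of $\mathcal L(\mathcal F)$, then $\theta_n(\delta)\not\equiv0\pmod{\mathfrak m}$ at every core vertex $n$.*

*Proof.* Write $\theta_n=\theta_n(\delta)$. The map (3) is a map of free modules whose ranks differ by $r$. If $n$ is core, this map is surjective modulo $\mathfrak m$, hence surjective. Its kernel $H(n)$ is then a free summand of rank $r$, and $\theta_n$ is a basis of $\bigwedge^rH(n)=\bigcap^rH(n)$. This proves the last assertion and the injectivity of $\theta$.

Let $\kappa$ be a Kolyvagin system. At core vertices write $\kappa_n=a_n\theta_n$.

*Step 1: all the $a_n$ are equal.* Say that $n$ and $nq$ are *linked* if $n$ is core and $f_q$ is non-zero on $\bar H(n)$. In that case $nq$ is core by Lemma 4.2. Moreover $f_q\lrcorner\,\theta_n$ is non-zero modulo $\mathfrak m$, so (2) gives $a_n=a_{nq}$.

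For $\ell\notin m$, let $\mathcal F_\ell(m)$ be the structure $\mathcal F(m)$ on $\bar T$ made strict at $\ell$. The dimensions of its Selmer group and its dual Selmer group differ by $r-1$. If its dual Selmer group vanishes, then $m$ is core and $f_\ell$ has a kernel of dimension $r-1$ on $\bar H(m)$. Thus
$$H^1_{\mathcal F_\ell(m)^*}(K,\bar T^*)=0\quad\Longrightarrow\quad m\text{ and }m\ell\text{ are linked}.\tag{4}$$

We join any two core vertices $n,n'$ by links, by induction on the size of their symmetric difference. We may assume $n=m\ell$ with $\ell\notin n'$. Put $\mathcal G=\mathcal F_\ell(m)$.

If $H^1_{\mathcal G^*}=0$, then by (4) we may replace $(n,n')$ by $(m,n')$.

Otherwise, the inclusion $H^1_{\mathcal G}\subset\bar H(n)$ forces $H^1_{\mathcal G}=\bar H(n)$ and $\dim H^1_{\mathcal G^*}=1$. By Lemma 4.1(2), choose $q\in\mathcal Q$ outside $n\cup n'$ such that $\operatorname{loc}_q$ is non-zero on each of $\bar H(n)$, $\bar H(n')$ and $H^1_{\mathcal G^*}$. Then $n$ is linked to $nq$, and $n'$ to $n'q$. Lemma 4.2 gives $H^1_{\mathcal G(q)^*}=0$, so $mq$ is linked to $nq$ by (4). Replace $(n,n')$ by $(mq,n'q)$.

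In both cases the symmetric difference has become smaller.

*Step 2: a system vanishing at all core vertices is zero.* Suppose not, and choose $n$ with $\kappa_n\ne0$ and $\dim\bar H^*(n)$ minimal. This dimension is positive. Some scalar multiple $z\in H^1_{\mathcal F(n)}(K,T)$ of a contraction of $\kappa_n$ is non-zero and killed by $\mathfrak m$.

Write $z=\sum u_iz_i$, where the $u_i$ form a $k$-basis of $R[\mathfrak m]$ and $z_i\in E_n\otimes k$. The target of (3) is free, so each $z_i$ lies in $\bar H(n)$. Say $z_1\ne0$.

Choose $q\in\mathcal Q\setminus n$ with $f_q(z_1)\ne0$ and with $\operatorname{loc}_q$ non-zero on $\bar H^*(n)$. Then $f_q(z)\ne0$, so $\kappa_{nq}\ne0$ by (2). Lemma 4.2 gives $\dim\bar H^*(nq)<\dim\bar H^*(n)$, a contradiction.

By the two steps, $\kappa$ is a multiple of $\theta(\delta)$. ∎

**Corollary 4.4.** *Let $R$ be any ring as in §1.2, and let $\mathcal F$ be cartesian with $r\ge1$. Then both maps*
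$$\mathcal L(\mathcal F)\to\mathbf{KS}_r(T,\mathcal F)\to\overline{\mathbf{KS}}_r(T,\mathcal F)$$
*are bijective.*

*Proof.* The composite is bijective by Proposition 4.3, applied to the rings $R/\mathfrak m^i$ and the sets $\mathcal P_j$.

Let $\kappa$ lie in the kernel of the second map, and let $A$ be a finite quotient of $R$. On $\mathcal Q=\{q\in\mathcal P:I_qA=0\}$, the reduction of $\kappa$ is a Kolyvagin system over $A$. It vanishes on some $\mathcal P_j$, hence at a core vertex, hence everywhere. As $A$ was arbitrary, $\kappa=0$. ∎

## 5. A spanning lemma

This section is needed only for case (b) of Theorem A.

Put $V=H^1_{\rm loc}(\bar T)=D^1\otimes k$. The relaxed structure on $\bar T$ has core rank $r'=r+w$. Fix $j$. In this section, "core" refers to this relaxed structure and to vertices $n\subset\mathcal P_j$. For core $n$, let $H_n$ be the corresponding Selmer group, which has dimension $r'$. Put $L_n=\lambda(H_n)\subset V$.

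**Lemma 5.1.** *Assume (b). If an alternating $i$-form $\eta$ on $V$, with $0\le i\le r'$, vanishes on every $L_n$, then $\eta=0$.*

*Proof.* Fix a core vertex $n$. Let $H'_n\subset H^1(G_{S\cup n},\bar T^*)$ be the group of classes satisfying the dual of the transverse condition at $n$. Localization at $S$ is injective on $H'_n$ because $n$ is core. By Poitou–Tate duality its image is $L_n^\perp$. So $V/L_n$ is the linear dual $(H'_n)^\vee$.

Let $q\in\mathcal P_j\setminus n$. Localization at $q$ gives a linear form $f'_q$ on $H'_n$, well defined up to a non-zero scalar. If $f_q|_{H_n}\ne0$, then $nq$ is core by Lemma 4.2, and
$$H_{nq}=\ker(f_q|_{H_n})\oplus ky_q,\qquad s_q(y_q)=1.\tag{5}$$
By global reciprocity, the image of $\lambda y_q$ in $V/L_n=(H'_n)^\vee$ is $f'_q$ times a non-zero scalar.

*Case 1: $\bar T\not\cong\bar T^*$.* We use induction on $i$, the case $i=0$ being clear. Since $\eta$ vanishes on $L_n$, contraction defines a linear map
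$$\beta:V/L_n\to\textstyle\bigwedge^{i-1}H_n^\vee,\qquad v\mapsto\lambda^*(v\lrcorner\,\eta).$$
If $f_q|_{H_n}\ne0$, then $\eta$ vanishes on $L_{nq}$, so (5) gives $f_q\wedge\beta(f'_q)=0$. This equation holds trivially if $f_q|_{H_n}=0$.

Apply Lemma 4.1(1) to the tautological class with values in
$$M=\operatorname{Hom}_k(H_n,\bar T)\oplus\operatorname{Hom}_k(H'_n,\bar T^*).$$
The $k$-span of $M_c$ is $M$. Otherwise $M_c$ would be killed by a non-zero $k[G_K]$-map from $M$ to $\bar T$ or $\bar T^*$. By Schur's lemma, this map is evaluation at a non-zero element of $H_n$ or $H'_n$. That element would vanish on $G_\Omega$, contrary to (H3).

It follows that the quadratic map $(f,f')\mapsto f\wedge\beta(f')$ vanishes on an additive subgroup that spans $M/(\tau-1)M=H_n^\vee\oplus(H'_n)^\vee$. By polarization it vanishes identically. As $i-1<\dim H_n$, we get $\beta=0$.

Thus for every $v\in V$, the form $v\lrcorner\,\eta$ vanishes on every $L_n$. By induction it is zero, so $\eta=0$.

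*Case 2: $\bar T\cong\bar T^*$.* By Schur's lemma and (b), the self-duality is alternating. An absolutely irreducible representation over a finite field is defined over the field generated by its traces. The pairing and the spaces $L_n$ descend to that field, and the assertion is compatible with extension of scalars. We may therefore assume that $k$ is the trace field. Then $\bar T$ is simple over $\mathbb F_p[G_K]$, with commutant $k$.

The argument of Case 1, now using $\mathbb F_p[G_K]$-maps, shows that $M_c=M$ for $M=\operatorname{Hom}_k(H_n,\bar T)$. So every hyperplane of $H_n$ is the kernel of some $f_q$.

The Tate pairing on $V$ is symmetric. The transverse lines are self-orthogonal, since $\chi\cup\chi=0$ for odd $p$. Hence $H'_n=H_n\cong L_n$, and $L_n$ is Lagrangian in $V$.

By (5) and the sentence following it, $L_{nq}$ is a Lagrangian that differs from $L_n$ and contains the hyperplane $\lambda(\ker f_q)$. A hyperplane of a Lagrangian lies in exactly two Lagrangians. So every Lagrangian meeting $L_n$ in a hyperplane has the form $L_{nq}$.

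Any two Lagrangians $L,L'$ are joined by such steps: for $v\in L'\setminus L$, replacing $L$ by $(L\cap v^\perp)+kv$ enlarges its intersection with $L'$. Therefore $\eta$ vanishes on all Lagrangians.

It remains to prove a fact of linear algebra. On a split quadratic space of dimension $2r'$, an alternating $i$-form with $i\le r'$ that vanishes on all Lagrangians is zero.

Use induction on $i$. For isotropic $v\ne0$, the form $v\lrcorner\,\eta$ induces a form on $v^\perp/v$ that vanishes on all Lagrangians. By induction,
$$v\lrcorner\,\eta\ \text{ vanishes on }v^\perp.\tag{6}$$
Take a hyperbolic basis $a_1,b_1,\dots,a_{r'},b_{r'}$. By (6), $\eta$ kills each basis monomial that contains exactly one member of some pair $a_l,b_l$.

Since $i/2<r'$, any other monomial can be written, after renumbering, as $\pm a_1\wedge b_1\wedge\mu$, where $\mu$ involves neither index $1$ nor index $2$. Apply (6) to $v=a_1+a_2$ and $(b_1-b_2)\wedge\mu$, and then to $v=a_1+b_2$ and $(b_1-a_2)\wedge\mu$. This gives
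$$\eta(a_1\wedge b_1\wedge\mu)=\eta(a_2\wedge b_2\wedge\mu)=-\eta(a_1\wedge b_1\wedge\mu).$$
As $p$ is odd, $\eta=0$. ∎

**Corollary 5.2.** *Assume (b). For every $j$, the elements $\Theta_n(\xi)$ with $n\subset\mathcal P_j$ generate $\bigwedge^wW$.*

*Proof.* Let $\bar\delta:\bigwedge^wW\to k$ be a non-zero homomorphism. Its pull-back $\eta$ to $V$ is a non-zero $w$-form. By Lemma 5.1 there is a core vertex $n$ with $\eta|_{L_n}\ne0$.

By Lemma 3.1 and a dimension count, $H_n$ is cut out of $E_n\otimes k$ by the independent forms $\rho_1,\dots,\rho_b$ and $f_q$ for $q\in n$. So, up to a non-zero scalar, $\bar\delta(\Theta_n(\xi))$ is the value of $\lambda^*\eta\wedge\xi_1\wedge\dots\wedge\xi_r$ on a basis of $H_n$. This is non-zero for suitable $\xi$. Nakayama's lemma finishes the proof. ∎

## 6. Proof of Theorem A

Choose a non-zero-divisor $a\in R$ with $aR^w\subset W$. Then $a^w\in J$.

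**Step 1: the blow-up.** Let $\mathfrak X\to\operatorname{Spec}R$ be the blow-up of $J$. It is proper, so its closed points $x$ lie over $\mathfrak m$ and have finite residue fields. Put
$$R_x=\widehat{\mathcal O}_{\mathfrak X,x},\qquad\tilde R=\prod_{x\text{ closed}}R_x,$$
with the product topology. The element $a$ is a non-zero-divisor in the Rees algebra $\bigoplus J^i$, hence in every $R_x$.

The map $R\to\tilde R$ is injective. Indeed, an element of its kernel vanishes on $\mathfrak X$, hence on the open subscheme $\operatorname{Spec}R[1/a]$. Since $R$ is compact, it is a closed subring of $\tilde R$ and carries the induced topology.

Let $W_x$ be the image of $W\otimes R_x$ in $R_x^w$. The ideal $JR_x$ is invertible. So it is generated by a non-zero-divisor of the form $\det(y_1,\dots,y_w)$ with $y_i\in W$. By Cramer's rule, $y_1,\dots,y_w$ is a basis of $W_x$.

The map $W\to D^2$, multiplied by $a$, extends to $R^w$. Hence $W\otimes R_x\to D^2\otimes R_x$ factors through $W_x$. By §3.4, $W_x$ defines a *cartesian* structure $\mathcal F_x$ on $T_{R_x}$ of core rank $r$. Likewise, for $\delta\in\mathcal L(\mathcal F)$ the form $a^w\delta$ extends to $R^w$, so $\delta$ induces an element of $\mathcal L(\mathcal F_x)$.

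**Step 2: the invariant of a Kolyvagin system.** Let $\kappa\in\overline{\mathbf{KS}}_r(T,\mathcal F)$. By Corollary 4.4, its image over $R_x$ is $\bar\theta(\delta_x)$ for a unique $\delta_x\in\mathcal L(\mathcal F_x)$. Together these give an $R$-linear map
$$\delta_\kappa=(\delta_x)_x:\textstyle\bigwedge^wW\to\tilde R.$$
The map $\kappa\mapsto\delta_\kappa$ is linear, and $\delta_{\bar\theta(\delta)}=\delta$.

Consider the finite rings $\tilde A=\prod_{x\in\Sigma}R_x/\mathfrak m_x^i$, with $\Sigma$ finite and non-empty. By Step 1, the ideals $\mathfrak a=\ker(R\to\tilde A)$ form a basis of open ideals of $R$.

For fixed $\tilde A$ and large $j$, the image of $\kappa$ modulo $\mathfrak a$ is represented by a Kolyvagin system on $\mathcal P_j$. Its values $\kappa_n(\xi)$ lie in $R/\mathfrak a\subset\tilde A$. Increasing $j$, and using that $\Sigma$ is finite, we have
$$\kappa_n(\xi)=\delta_\kappa(\Theta_n(\xi))\quad\text{in }\tilde A,\qquad\text{for all }n\subset\mathcal P_j\text{ and all }\xi.\tag{7}$$
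In particular, $\delta_\kappa=0$ implies $\kappa=0$.

Let $N_j\subset\bigwedge^wW$ be generated by the $\Theta_n(\xi)$ with $n\subset\mathcal P_j$, and put $N=\bigcap_jN_j$. By (7), $\delta_\kappa(N)$ lies in the closure of $R$ in $\tilde R$. Hence
$$\delta_\kappa(N)\subset R.\tag{8}$$

**Step 3: the support of $M=\bigwedge^wW/N$.** Fix a closed point $x$. The elements of $\bigwedge^wW$ that map to a basis of $\bigwedge^wW_x$ form a closed set, since its complement is an open submodule. This set meets each $N_j$, because $\mathcal P_j$ contains a core vertex for $\mathcal F_x$ and Proposition 4.3 applies over the residue field of $R_x$. By compactness it meets $N$.

So the ideal $J'=\det(N)\subset J$ satisfies $J'R_x=JR_x$ for all closed $x$. It follows that $J'\mathcal O_{\mathfrak X}=J\mathcal O_{\mathfrak X}$.

Suppose $W_{\mathfrak p}$ is free. Then $\bigwedge^wW_{\mathfrak p}\cong J_{\mathfrak p}$ is invertible, so the blow-up is an isomorphism over $\operatorname{Spec}R_{\mathfrak p}$. Hence $J'_{\mathfrak p}=J_{\mathfrak p}$. We have shown that
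$$M_{\mathfrak p}=0\quad\text{whenever }W_{\mathfrak p}\text{ is free}.\tag{9}$$
In particular, a power of $a$ kills $M$.

**Step 4: conclusion.** Since $a$ is a non-zero-divisor in $\tilde R$, the map $\delta_\kappa$ is determined by its restriction to $N$. By (8), $\kappa\mapsto\delta_\kappa|_N$ gives the second of two injections
$$\operatorname{Hom}_R\big(\textstyle\bigwedge^wW,R\big)\xrightarrow{\ \bar\theta\ }\overline{\mathbf{KS}}_r(T,\mathcal F)\longrightarrow\operatorname{Hom}_R(N,R).$$
The composite is restriction to $N$. Its cokernel embeds in the torsion module $\operatorname{Ext}^1_R(M,R)$. This proves the first assertion of Theorem A.

In case (a), (9) shows that every prime in the support of $M$ has depth at least two. Hence $\operatorname{Ext}^1_R(M,R)=0$ [BH, Proposition 1.2.10]. If $R$ is normal, its localizations of depth at most one are fields or discrete valuation rings, so (a) holds.

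In case (b), $M=0$ by Corollary 5.2.

In both cases $\bar\theta$ is bijective. ∎

## 7. Consequences

By Cramer's rule, $W_{\mathfrak p}$ is free if and only if $J_{\mathfrak p}$ is principal. We use this several times below.

### 7.1. Proof of Theorem B

(1) The ring $R$ is normal, and $\operatorname{Hom}_R(J,R)$ is free on $\delta=\gcd(J)^{-1}$. Apply Theorem A. We may take $\kappa=\bar\theta(\delta)$. The image of $\delta$ is $\mathfrak d$, and $W_{\mathfrak p}$ is free exactly when $\mathfrak d\not\subset\mathfrak p$.

(2) All values of the $\theta_n(\delta)$ lie in $\mathfrak d$. This settles the case $\mathfrak d\mathcal O=0$.

Otherwise $W$ is free at the kernel of $R\to\mathcal O$. So the torsion-free quotient $W'$ of $W\otimes\mathcal O$ is free of rank $w$. It is the module attached to $\mathcal F_{\mathcal O}$. The form $\delta$ induces a map $\delta':\bigwedge^wW'\to\mathcal O$ with image $\mathfrak d\mathcal O$. Thus $\delta'$ generates $\mathfrak d\cdot\mathcal L(\mathcal F_{\mathcal O})$. Now use §3.4 and Corollary 4.4.

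(3) Let $Z$ be the cokernel of $\Psi:P^1\to U$. The differential of $P^\bullet$ factors as $P^1\to U\to R^b\oplus D^2\cong P^2$. By (1), the kernel–cokernel sequence of this composite contains
$$H^1(G_S,T)\to H^1_{\rm loc}(T)/\mathcal F\to Z\to H^2(G_S,T)\to H^2_{\rm loc}(T).$$
Poitou–Tate duality gives the same exact sequence with $X$ in place of $Z$. So $X$ and $Z$ have the same rank and, if they are torsion, the same characteristic ideal.

At a prime $\mathfrak p$ of height at most one, $U_{\mathfrak p}$ is free and $\delta$ is a basis of $(\bigwedge^wW_{\mathfrak p})^\vee$. Up to a unit and signs, the coordinates of $\theta_\emptyset(\delta)\in\bigwedge^rP^1$ are then the maximal minors of $\Psi|_{P^1}$. They generate $\operatorname{Fitt}(Z_{\mathfrak p})$. So they are not all zero exactly when $X$ is torsion, and then their greatest common divisor generates $\operatorname{char}_R(X)$.

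Finally, $\kappa_\emptyset$ lives in the module of elements of $\bigwedge^rP^1$ whose contractions lie in $\ker\Psi$. Since $U$ is torsion-free, divisibility in this module is the same as divisibility in $\bigwedge^rP^1$. ∎

### 7.2. Proof of Theorem C(1) and (2)

Let $\Gamma_v\subset\Gamma$ be the decomposition group at $v$, which is open. Let $M_v$ be the Pontryagin dual of $\mathcal B_v$. It is the module of coinvariants of $T_0(-1)$ under the absolute Galois group of $\mathbb Q_{v,\infty}$. By local duality,
$$Y_v:=H^2(\mathbb Q_v,\mathbf T)=(M_v\otimes\Lambda)_{\Gamma_v}.$$
This module is induced from $M_v$, so it is finitely generated over $\mathcal O$. Hence $Y=\bigoplus_vY_v=H^2_{\rm loc}(\mathbf T)$ is $\Lambda$-torsion. The relaxed structure therefore has core rank $r_\infty=\operatorname{rank}T_0^-$, and $J=\operatorname{Fitt}_\Lambda Y$. Part (1) follows from Theorem B.

Let $Y^{\rm fin}$ be the maximal finite submodule of $Y$. The quotient $Y/Y^{\rm fin}$ is torsion of projective dimension at most one, so it has a square presentation. A block triangular presentation of $Y$ gives
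$$J=\operatorname{Fitt}_\Lambda(Y^{\rm fin})\cdot\operatorname{Fitt}_\Lambda(Y/Y^{\rm fin}).$$
The second factor is principal and the first has finite index. Hence $\mathfrak d=\operatorname{Fitt}_\Lambda(Y^{\rm fin})$.

The module $Y_v^{\rm fin}$ is induced from $(M_v)_{\rm tors}$, which is dual to $\mathcal B_v/(\mathcal B_v)_{\rm div}$. Fitting ideals commute with base change, so
$$\#(\mathcal O/\mathfrak d\mathcal O)=\#(Y^{\rm fin})_\Gamma=\prod_v\#\big((M_v)_{\rm tors}\big)_{\Gamma_v}=c.\tag{10}$$
Theorem B(2) now gives the cokernel of specialization.

We next identify $\mathcal F_{\mathcal O}$. For $\ell\ne p$, all of $H^1(\mathbb Q_\ell,\mathbf T)$ is unramified [MR1, Lemma 5.3.1]. It therefore equals $(T_0^{\mathcal I_\ell}\otimes\Lambda)/(\mathrm{Fr}_\ell-1)$, where $\mathcal I_\ell$ is the inertia group. It maps onto $H^1_{\rm ur}(\mathbb Q_\ell,T_0)$, whose saturation is $H^1_f(\mathbb Q_\ell,T_0)$.

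At $p$, the cokernel of $H^1(\mathbb Q_p,\mathbf T)\to H^1(\mathbb Q_p,T_0)$ is $Y_p^\Gamma$. It is finite if $(Y_p)_\Gamma=H^2(\mathbb Q_p,T_0)$ is finite, that is, if $H^0(\mathbb Q_p,T_0^*)$ is finite. In that case $\mathcal F_{\mathcal O}=\mathcal F_{\rm can}$. ∎

To see that $c_\ell$ is the Tamagawa number, note that $M_\ell$ is the module of coinvariants of $T_0(-1)_{\mathcal I_\ell}\cong H^1(\mathcal I_\ell,T_0)$ under a profinite group of order prime to $p$. Taking such coinvariants is exact. So
$$c_\ell=\#\big(H^1(\mathcal I_\ell,T_0)_{\rm tors}/(\mathrm{Fr}_\ell-1)\big)=\#H^1(\mathcal I_\ell,T_0)_{\rm tors}^{\mathrm{Fr}_\ell=1},$$
which is the usual formula.

### 7.3. Proof of Theorem C(3)

The map $\theta\circ\bar\theta^{-1}$ is a section. By (10), $c=1$ if and only if $\mathfrak d=\Lambda$, that is, if and only if $W$ is free. In that case Corollary 4.4 applies.

Suppose that $W$ is not free; in particular $w\ge1$. For some $j$ there is no surjection $W\to(\Lambda/\mathfrak m^j)^w$. Otherwise compactness would give a surjection $W\to\Lambda^w$, and this would be an isomorphism because $W$ is torsion-free of rank $w$.

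Let $q\in\mathcal P_j$ and $A=\Lambda/I_q$. The image of $\det(1-\mathrm{Fr}_q\mid\mathbf T)$ in $k[[\Gamma]]$ is a non-zero polynomial evaluated at a non-trivial element of $\Gamma$, so it is non-zero. Hence $A$ is a finite complete intersection, and so it is self-injective. Let $u$ generate its socle.

The map $u:W/\mathfrak mW\to W\otimes A$ has $k$-rank less than $w$. Otherwise some map $A^w\to W\otimes A$ would be injective on the socle. It would then be injective and split, contrary to the choice of $j$. So $u$ factors through a quotient $W'$ of $W/\mathfrak mW$ of dimension exactly $w-1$.

This quotient defines a Selmer structure on $\bar T$ of core rank $r+1$. The map $u:\bar T\to\mathbf T_A$ carries its local condition into the one propagated from $\mathbf T$. Imposing the strict condition at $q$ gives a structure of core rank $r$ on $\bar T$. By Proposition 4.3, this structure has a Kolyvagin system $\eta$ of rank $r$ on $\mathcal P\setminus\{q\}$ that is non-zero at every core vertex.

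For $n\subset\mathcal P\setminus\{q\}$, define
$$\kappa^{(q)}_n=0,\qquad\kappa^{(q)}_{nq}=u\,\eta_n\bmod I_{nq}.$$
The local conditions hold by construction. The relations (2) at $q$ hold because all contractions of $\eta_n$ to cohomology classes are locally trivial at $q$. The other relations are trivial or are inherited from $\eta$. So $\kappa^{(q)}\in\mathbf{KS}_r(\mathbf T)$, and it is killed by $\mathfrak m$.

Its image in $\overline{\mathbf{KS}}_r(\mathbf T)$ is zero, because $q\notin\mathcal P_i$ for large $i$. But it is not itself zero. Choose $i$ with $\mathfrak m^i\subset I_q$, and a core vertex $n(q)\subset\mathcal P_i\setminus\{q\}$ for $\eta$. Then $I_{n(q)q}=I_q$, so $\kappa^{(q)}_{n(q)q}\ne0$.

Finally, choose distinct primes $q_1,q_2,\dots\in\mathcal P_j$ with $q_l\notin n(q_1)\cup\dots\cup n(q_{l-1})$. Evaluation of the $\kappa^{(q_l)}$ at the vertices $n(q_i)q_i$ is triangular with non-zero diagonal. So these systems are linearly independent over $k$. ∎

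### 7.4. Proof of Corollary D

If $\mathcal F$ is cartesian, the module is free by Corollary 4.4. Conversely, suppose it is free. By Theorem A, $\operatorname{Hom}_R(J,R)$ is then free, necessarily of rank one. Over a one-dimensional Gorenstein ring the ideal $J$ is reflexive. So $J$ is principal and $W$ is free.

For an example, let $p\ge5$ and let $\mathcal E/\mathbb Q$ be an elliptic curve with surjective $p$-adic representation. Choose a prime $\ell\equiv1\pmod p$ of good reduction with $p\mid\#\mathcal E(\mathbb F_\ell)$. Let $G$ be the Galois group of the degree $p$ subfield of $\mathbb Q(\mu_\ell)$. Take $R=\mathbb Z_p[G]$, $T=T_p\mathcal E\otimes R$ and $\Omega=\mathbb Q(T)$.

By ramification at $\ell$, we have $\operatorname{Gal}(\Omega/\mathbb Q)=\mathrm{GL}_2(\mathbb Z_p)\times G$. Hypothesis (H1) is clear, a unipotent element gives (H2), and the central element $-1$ gives (H3). The group $H^2_{\rm loc}(T)$ is finite, so the relaxed structure is saturated of core rank one.

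The direct summand $H^2(\mathbb Q_\ell,T)$ of $H^2_{\rm loc}(T)$ is dual to $\mathcal E(\mathbb F_\ell)[p^\infty]$. It is non-zero and has trivial $G$-action, so it has infinite projective dimension over $R$. By (1), $W$ is not free. Hence $\overline{\mathbf{KS}}_1(T)$ is not free. ∎

## References

[A] A. Angurel, *Ultra Kolyvagin systems and higher Fitting ideals of Iwasawa Selmer groups*, arXiv:2605.26917.

[B1] K. Büyükboduk, *Λ-adic Kolyvagin systems*, arXiv:0706.0377.

[B2] K. Büyükboduk, *Tamagawa defect of Euler systems*, arXiv:0710.3858.

[B3] K. Büyükboduk, *Deformations of Kolyvagin systems*, arXiv:1303.1407.

[BB] D. Bullach, D. Burns, *On Euler systems and Nekovář–Selmer complexes*, arXiv:2509.13894.

[BCGS] A. Burungale, F. Castella, G. Grossi, C. Skinner, *Non-vanishing of Kolyvagin systems and Iwasawa theory*, arXiv:2312.09301.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, Cambridge University Press.

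[BS] D. Burns, T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems*, arXiv:1612.06187.

[BSS] D. Burns, R. Sakamoto, T. Sano, *On the theory of higher rank Euler, Kolyvagin and Stark systems, II*, arXiv:1805.08448.

[CS] F. Castella, T. Sano, *On refined nonvanishing conjectures by Kurihara and Kolyvagin*, arXiv:2601.14504.

[Ka] T. Kataoka, *Stark systems and equivariant main conjectures*, Osaka J. Math. 59 (2022).

[MR1] B. Mazur, K. Rubin, *Kolyvagin systems*, Mem. Amer. Math. Soc. 168 (2004), no. 799.

[MR2] B. Mazur, K. Rubin, *Controlling Selmer groups in the higher core rank case*, arXiv:1312.4052.

[MS] D. Macias Castillo, T. Sano, *On Selmer complexes, Stark systems and derived $p$-adic heights*, arXiv:2603.23978.

[NSW] J. Neukirch, A. Schmidt, K. Wingberg, *Cohomology of number fields*, 2nd ed., Springer.

[S1] R. Sakamoto, *Stark systems over Gorenstein local rings*, Algebra Number Theory 12 (2018), 2295–2326.

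[S2] R. Sakamoto, *The theory of Kolyvagin systems for $p=3$*, J. Théor. Nombres Bordeaux 36 (2024).
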